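\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,breaklinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\ep}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\op}{\mathrm{op}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\numberwithin{equation}{section}

\begin{document}

\title[An explicit recurrent WAP function]
{On an explicit recurrent weakly almost periodic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasner and Weiss proved that some recurrent weakly almost periodic function
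on $\Z$ is not a uniform limit of Fourier-Stieltjes transforms, and that some
Polish monothetic group is both reflexively representable and strongly exotic.
We give a short elementary proof of both results. The group is the completion
of $\Z$ in an explicit invariant metric, and the function is the truncated
distance to the origin.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

By a theorem of Rudin \cite{Ru}, the uniform closure $H(\Z)$ of the
Fourier-Stieltjes algebra $B(\Z)$ does not exhaust the algebra $WAP(\Z)$ of
weakly almost periodic functions. Glasner and Weiss \cite{GW} showed that one
can even find a function $f\in WAP(\Z)\setminus H(\Z)$ which is
{\em recurrent}, meaning that $\sup_{j}|f(j+n_k)-f(j)|\to 0$ along some
sequence $n_k\nearrow\infty$. Along with it they obtained a Polish monothetic
group which embeds in the isometry group of a reflexive Banach space but has
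no nontrivial weakly continuous representation on a Hilbert space.

Their proof starts from Banaszczyk's theorem that a certain quotient of
$\ell_4$ has no such representations (see \cite{Ba}). They show that this
quotient is reflexively representable, and construct a dense cyclic subgroup
by repeated use of Kronecker's theorem. To pass from representations to the
algebra $H(\Z)$ they prove a structure theorem for Hilbert systems, which
rests on the theory of almost equicontinuous systems, and then handle a
compact group extension by means of Gaussian processes.

Here we prove both results (Theorems \ref{exotic} and \ref{function}) by
working directly with the integers
\begin{equation*}
s_1=1,\qquad s_{k+1}=\lceil\sqrt{k}\,\rceil\, s_k+k .
\end{equation*}
We put a metric on $\Z$ in which, near the origin, the $s_k$ behave like
disjointly supported vectors of length about $k^{-1/2}$ in $\ell_4$. Since
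$(k^{-1/2})\in\ell_4$, all sums of distinct $s_k$ with large indices are close
to $0$, so averaging over such sums hardly changes a continuous function.
Since $(k^{-1/2})\notin\ell_2$, the same averaging takes every
Fourier-Stieltjes transform to a constant. Hence a continuous function in
$H(\Z)$ is constant.

This argument replaces Banaszczyk's theorem, the structure theorem and the
Gaussian processes, and the group is monothetic by construction. Beyond
textbook analysis, the result on functions needs only Grothendieck's double
limit criterion. For the result on groups we also quote Sz.-Nagy's similarity
theorem and, as in \cite{GW}, the general criterion of Shtern and
Megrelishvili. Our group is not the one used in \cite{GW}, and we do not
reprove the auxiliary results of that paper.

Several of the ideas are borrowed. Sequences with $b_{k+1}=a_kb_k+1$ go back
to Erd\H{o}s and Taylor \cite{ET}. Aaronson, Hosseini and Lema\'nczyk
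\cite[\S3]{AHL} showed that for $a_k=\lfloor\sqrt k\rfloor$ only the identity
transformation is IP-rigid along such a sequence, and our Lemma \ref{product}
adapts their Proposition 3.3. The averaging in Proposition \ref{average} is the
one used by Grivaux \cite[Section 2]{Gr} to reprove their main theorem. The use
of the exponent $4$ to separate reflexive from Hilbert representability is due
to Megrelishvili \cite{Me-00}, and the lifting to $\ell_4$ in Theorem
\ref{reflexive} follows \cite{GW}. Dividing by a discrete subgroup so as to get
a bounded quotient is Banaszczyk's idea. What we add is the metric which brings
these together, and the observation that the averaging applies to all of
$H(\Z)$.

For other group topologies on $\Z$ with few representations see Ajtai, Havas
and Koml\'os \cite{AHK} and Badea, Grivaux and Matheron \cite{BGM}. For recent
examples of exotic groups see Schneider and Solecki \cite{SS} and Codenotti and
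Lupini \cite{CL}. The relation between stable metrics and reflexive
representability is studied by Ben Yaacov, Berenstein and Ferri \cite{BBF}.

\section{Some definitions and classical theorems}

We write $\T=\{z\in\C:|z|=1\}$, and $\hat\mu(n)=\int_\T z^n\,d\mu(z)$ for a
complex Borel measure $\mu$ on $\T$. The functions $\hat\mu$ form the algebra
$B(\Z)$, whose closure in $\ell_\infty(\Z)$ is $H(\Z)$. A bounded continuous
function on an abelian topological group $G$ is {\em weakly almost periodic}
if its translates form a relatively weakly compact set in the Banach space of
bounded continuous functions. These functions form a closed algebra $WAP(G)$,
invariant under translation and conjugation.

\begin{defns}
Let $G$ be a topological group.
\begin{enumerate}
\item
$G$ is {\em monothetic} if it has a dense cyclic subgroup.
\item
$G$ is {\em reflexively representable} (respectively {\em Hilbert
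representable}) if it is topologically isomorphic to a group of linear
isometries of a reflexive Banach space (respectively a Hilbert space), with
the strong operator topology.
\item
A {\em weakly continuous representation} of $G$ on a Hilbert space $\Hcal$ is
a homomorphism $\pi$ into the group of bounded invertible operators on $\Hcal$
such that all the functions $x\mapsto\langle\pi(x)\xi,\eta\rangle$ are
continuous. $G$ is {\em strongly exotic} if every such representation is
trivial. Note that $\pi$ is not assumed to be unitary, or even uniformly
bounded.
\end{enumerate}
\end{defns}

We will quote the following three theorems.

\begin{thm}[Grothendieck \cite{Gro}]\label{DLC}
A bounded continuous function $F$ on an abelian topological group $G$ belongs
to $WAP(G)$ iff
\[
\lim_i\lim_j F(x_i-y_j)=\lim_j\lim_i F(x_i-y_j)
\]
for all sequences $x_i,y_j$ in $G$ for which both sides exist.
\end{thm}

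\begin{thm}[Shtern \cite{Sh}, Megrelishvili \cite{Me-01}]\label{SM}
A Hausdorff topological group whose weakly almost periodic functions separate
points from closed sets is reflexively representable.
\end{thm}

\begin{thm}[Sz.-Nagy \cite{SN}]\label{Nagy}
An invertible operator $T$ on a Hilbert space which satisfies
$\sup_{n\in\Z}\|T^n\|_{\op}<\infty$ is similar to a unitary operator.
\end{thm}

\section{A reflexively representable completion of the integers}

For $k\ge1$ put
\begin{equation}\label{rec}
m_k=\lceil\sqrt k\,\rceil,\qquad s_1=1,\qquad s_{k+1}=m_ks_k+k .
\end{equation}
The sequence $s_k$ begins $1,2,6,15,34,107$, and $s_{k+1}\ge 2s_k$ for all $k$.

Let $|\cdot|_4$ be the norm of the real space $\ell_4(\N)$ and let $e_k$ be its
unit vectors. Let $D\subset\ell_4$ be the group of finite integer combinations
of the vectors $e_k/m_k$, and let $\theta:D\to\Z$ be the homomorphism with
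$\theta(e_k/m_k)=s_k$. It is onto because $s_1=1$. For $n\in\Z$ set
\[
\|n\|=\inf\{|u|_4: u\in D,\ \theta(u)=n\}.
\]
Clearly $\|0\|=0$, $\|-n\|=\|n\|$ and $\|n+n'\|\le\|n\|+\|n'\|$.

\begin{lem}\label{local}
If $u\in D$ and $|u|_4\le\frac14$, then $\|\theta(u)\|=|u|_4$.
\end{lem}

\begin{proof}
Let $0\ne w\in\ker\theta$ and let $w(N)$ be its last nonzero coordinate. Then
$w(N)m_N$ is a nonzero integer and $\sum_{k\le N}w(k)m_ks_k=0$, so
\[
s_N\le\sum_{k<N}|w(k)|\,m_ks_k\le|w|_4\sum_{k<N}s_{k+1}\le 2|w|_4\,s_N .
\]
Thus $|w|_4\ge\frac12$. It follows that every $u'\ne u$ in $D$ with
$\theta(u')=\theta(u)$ satisfies $|u'|_4\ge\frac12-|u|_4\ge|u|_4$.
\end{proof}

If $\|n\|=0$ then $n=\theta(u)$ for some $u$ with $|u|_4\le\frac14$, and the
lemma gives $u=0$, whence $n=0$. So $\|n-n'\|$ is an invariant metric on $\Z$.
Its completion is a Polish monothetic group containing $\Z$, which we denote
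by $P$. We keep the notation $\|x\|$ for the distance from $x\in P$ to $0$, and
define
\[
F(x)=\min\{\|x\|,r\},\qquad\text{where } r=\tfrac1{12}.
\]

The next lemma is the stability of $\ell_4$ in the sense of Krivine and Maurey
\cite{KM}. We include its standard proof.

\begin{lem}\label{stable}
Any two bounded sequences $u_i,v_j$ in $\ell_4$ have subsequences along which
the two iterated limits of $|u_i-v_j|_4$ exist and are equal.
\end{lem}

\begin{proof}
Pass to subsequences such that $u_i\to u$ and $v_j\to v$ coordinatewise,
$|u_i|_4^4\to\alpha$ and $|v_j|_4^4\to\beta$. By Fatou's lemma
$u,v\in\ell_4$. For every $w\in\ell_4$,
\[
\lim_j\bigl(|w-v_j|_4^4-|v_j|_4^4\bigr)=|w-v|_4^4-|v|_4^4 .
\]
Indeed, if $w$ has finite support then only the coordinates in that support
contribute. The general case follows by approximation, as $|\cdot|_4^4$ is
uniformly continuous on bounded sets. The same formula holds for $u_i$ and $u$.
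Applying the two formulas in either order, we find that both iterated limits of
$|u_i-v_j|_4^4$ are equal to
$|u-v|_4^4+(\alpha-|u|_4^4)+(\beta-|v|_4^4)$.
\end{proof}

\begin{thm}\label{reflexive}
The function $F$ belongs to $WAP(P)$, and $P$ is reflexively representable.
\end{thm}

\begin{proof}
1.\
Let $x_i,y_j\in P$ be such that the limits
\[
a=\lim_i\lim_jF(x_i-y_j),\qquad b=\lim_j\lim_iF(x_i-y_j)
\]
exist. We claim that $a=b$. Replace $x_i$ and $y_j$ by integers within distance
$1/i$ and $1/j$ of them, and pass to subsequences along which all the inner
limits exist again. As $F$ is $1$-Lipschitz, this changes neither $a$ nor $b$.
So we may assume that $x_i,y_j\in\Z$.

2.\
There is nothing to prove if $a=b=r$. Since $F$ is even, we may therefore
assume that $a<r$. After discarding finitely many $x_i$ we have, for each $i$,
that $\|x_i-y_j\|<r$ for all large $j$. Translate both sequences so that
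$x_1=0$. After discarding finitely many $y_j$ we have $\|y_j\|<r$ for all $j$,
and hence $\|x_i\|<2r$ for all $i$.

Choose $u_i,v_j\in D$ with $\theta(u_i)=x_i$, $\theta(v_j)=y_j$, $|u_i|_4<2r$
and $|v_j|_4<r$. Then $|u_i-v_j|_4<3r=\frac14$, so by Lemma \ref{local}
\[
F(x_i-y_j)=\min\{|u_i-v_j|_4,\,r\}\qquad\text{for all } i,j .
\]
Lemma \ref{stable} now gives $a=b$, and $F\in WAP(P)$ by Theorem \ref{DLC}.

3.\
If $x$ lies outside a closed set $K\subset P$, the translate $F(\cdot-x)$
vanishes at $x$ and is bounded away from $0$ on $K$. Hence Theorem \ref{SM}
applies.
\end{proof}

\section{The group $P$ is strongly exotic}

For a finite set $A\subset\N$ write $s_A=\sum_{k\in A}s_k$, with
$s_\emptyset=0$. Since $m_k^4\ge k^2$, for every finite $A\subset[N,\infty)$ we
have
\begin{equation}\label{small}
\|s_A\|\le\Bigl|\sum_{k\in A}\frac{e_k}{m_k}\Bigr|_4\le
\ep_N:=\Bigl(\sum_{k\ge N}\frac1{k^2}\Bigr)^{1/4},
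\end{equation}
and $\ep_N\to0$. On the other hand, every nontrivial character of $\Z$ averages
to zero over these sums:

\begin{lem}\label{product}
For every $z\in\T\setminus\{1\}$ and every $N\ge1$,
\[
\lim_{M\to\infty}\ \prod_{k=N}^M\frac{1+z^{s_k}}2=0 .
\]
\end{lem}

\begin{proof}
Put $\del_k=|1-z^{s_k}|$. The $k$-th factor has squared modulus $1-\del_k^2/4$,
so it suffices to show that $(\del_k)\notin\ell_2$. From $k=s_{k+1}-m_ks_k$ we
get $|1-z^k|\le\del_{k+1}+m_k\del_k$. Therefore
\[
0<|1-z|\le|1-z^k|+|1-z^{k+1}|\le 2m_{k+1}(\del_k+\del_{k+1}+\del_{k+2}).
\]
As $(1/m_k)\notin\ell_2$, it follows that $(\del_k)\notin\ell_2$.
\end{proof}

\begin{prop}\label{average}
Let $\phi\in\ell_\infty(\Z)$ be continuous for the metric $\|\cdot\|$. Then for
every complex measure $\mu$ on $\T$,
\[
\|\phi-\mu(\{1\})\|_\infty\le\|\phi-\hat\mu\|_\infty .
\]
Consequently the distance from $\phi$ to $H(\Z)$ equals its distance to the
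constant functions. In particular, if $\phi\in H(\Z)$ then $\phi$ is constant.
\end{prop}

\begin{proof}
Fix $n\in\Z$ and $\ep>0$. By continuity and (\ref{small}) there is an $N$ such
that $|\phi(n)-\phi(n+s_A)|\le\ep$, and hence
\[
|\phi(n)-\hat\mu(n+s_A)|\le\|\phi-\hat\mu\|_\infty+\ep,
\]
for every finite $A\subset[N,\infty)$. Averaging over all the subsets $A$ of
$\{N,\dots,M\}$ gives
\[
\Bigl|\phi(n)-\int_\T z^n\prod_{k=N}^M\frac{1+z^{s_k}}2\,d\mu(z)\Bigr|
\le\|\phi-\hat\mu\|_\infty+\ep .
\]
By Lemma \ref{product} and bounded convergence, the integral tends to
$\mu(\{1\})$ as $M\to\infty$. This proves the inequality. The other assertions
follow because $B(\Z)$ contains the constants and is dense in $H(\Z)$.
\end{proof}

\begin{thm}\label{exotic}
The Polish monothetic group $P$ is reflexively representable and strongly
exotic. In particular it is not Hilbert representable.
\end{thm}

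\begin{proof}
In view of Theorem \ref{reflexive}, it remains to show that a weakly continuous
representation $\pi$ of $P$ on a Hilbert space $\Hcal$ is trivial.
Complexifying if necessary, we take $\Hcal$ to be complex. Put $T=\pi(1)$.

1.\
If $x_i\to0$ in $P$, the operators $\pi(x_i)$ converge weakly, so their norms
are bounded by the uniform boundedness principle. Hence $\pi$ is bounded on a
neighborhood of $0$: there are $q\in\N$ and $C\ge1$ such that
$\|\pi(x)\|_{\op}\le C$ whenever $\|x\|\le2/q$.

2.\
Let $k\ge q^2$, so that $m_k\ge q$. Write $m_k=j_1+\dots+j_q$ with integers
$0\le j_t\le\lceil m_k/q\rceil\le 2m_k/q$. By (\ref{rec}),
\[
k=s_{k+1}-j_1s_k-\dots-j_qs_k,
\]
where $\|s_{k+1}\|\le1/m_{k+1}\le1/q$ and $\|j_ts_k\|\le j_t/m_k\le2/q$. Thus
$\|T^{\pm k}\|_{\op}\le C^{q+1}$ for all $k\ge q^2$, and so
$\sup_{n\in\Z}\|T^n\|_{\op}<\infty$.

3.\
By Theorem \ref{Nagy} and the spectral theorem, each function
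$n\mapsto\langle T^n\xi,\eta\rangle$ lies in $B(\Z)$. It is also continuous for
$\|\cdot\|$, so it is constant by Proposition \ref{average}. Hence $T=I$, and
since $\Z$ is dense in $P$, the representation $\pi$ is trivial.
\end{proof}

\section{A recurrent WAP function which is not in $H(\Z)$}

\begin{thm}\label{function}
The function $f(n)=\min\{\|n\|,\frac1{12}\}$ is a recurrent element of
$WAP(\Z)\setminus H(\Z)$. Its distance from $H(\Z)$ is exactly $\frac1{24}$.
\end{thm}

\begin{proof}
Being the restriction of $F$ to $\Z$, the function $f$ satisfies the double
limit condition, so $f\in WAP(\Z)$. It is recurrent because
\[
\sup_{j\in\Z}|f(j+s_k)-f(j)|\le\|s_k\|\le 1/m_k\to0 .
\]
We have $0\le f\le\frac1{12}$ and $f(0)=0$. By Lemma \ref{local},
$\|s_{16}\|=\frac14$, so $f(s_{16})=\frac1{12}$. The distance from $f$ to the
constants is therefore $\frac1{24}$, and by Proposition \ref{average} this is
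also its distance to $H(\Z)$.
\end{proof}

We finish with the dynamical form in which the result appears in \cite{GW}. Let
$T$ be a homeomorphism of a compact Hausdorff space $Y$, and let $y_0\in Y$ have
a dense orbit. Denote by $\Acal(Y,y_0)$ the algebra of the functions
$n\mapsto\Phi(T^ny_0)$, $\Phi\in C(Y)$. The system is called {\em WAP} if
$\Acal(Y,y_0)\subset WAP(\Z)$, {\em Hilbert} if $\Acal(Y,y_0)\subset H(\Z)$,
and {\em recurrent-transitive} if $Y$ has no isolated points. Let $S$ be the
shift on $\ell_\infty(\Z)$ and let $X_f$ be the pointwise closure of
$\{S^nf:n\in\Z\}$.

\begin{cor}
\begin{enumerate}
\item
A Hilbert system whose $\Z$-action extends to a continuous action of $P$
consists of a single point.
\item
The system $(X_f,S)$ is recurrent-transitive and WAP, but not Hilbert.
\end{enumerate}
\end{cor}

\begin{proof}
1.\
For $\Phi\in C(Y)$ the function $n\mapsto\Phi(T^ny_0)$ lies in $H(\Z)$ and is
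continuous for $\|\cdot\|$. By Proposition \ref{average} it is constant. So
every $\Phi\in C(Y)$ is constant.

2.\
By the Stone-Weierstrass theorem, $\Acal(X_f,f)$ is the closed unital algebra
generated by the translates of $f$. By Theorem \ref{function} it is contained in
$WAP(\Z)$ but not in $H(\Z)$. The translates of $f$ are distinct, as $f$
vanishes only at $0$, and $S^{n+s_k}f\to S^nf$ as $k\to\infty$. Thus no point of
the dense orbit of $f$ is isolated, and so no point of $X_f$ is isolated.
\end{proof}

\end{document}
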